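\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[a4paper,textwidth=15.7cm,textheight=23.5cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\tn}[1]{\lVert #1\rVert}

\title[Robustly $r$-large sets]{Robustly $r$-Large Sets Need Not Be $(r+1)$-Large}
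\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Call $S\subseteq\N$ $r$-large if van der Waerden's theorem for $r$ colors holds with common differences in $S$, and robustly $r$-large if every finite partition of $S$ has an $r$-large piece.
Alweiss and Farhangi disproved the conjecture of Brown, Graham, and Landman that $2$-large sets are large, and asked whether robustly $2$-large sets are large.
We answer their question in the negative, in optimal form: for every $r$ there is a robustly $r$-large set that is not $(r+1)$-large.
More generally, we determine all possible pairs of thresholds for the two notions.

We also show that, for every $r$, an $r$-large set can fail to force long progressions in sets of upper density arbitrarily close to $1$.
\end{abstract}
\maketitle

\section{Introduction}

By van der Waerden's theorem \cite{vdW}, however $\N$ is finitely colored, some color contains arithmetic progressions (APs) of every length. Brown, Graham, and Landman \cite{BGL} asked how far the common differences can be restricted.

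\begin{definition}
A set $S\subseteq\N$ is \emph{$r$-large} if, under any coloring of $\N$ with $r$ colors, there are monochromatic APs of every length with difference in $S$. It is \emph{large} if it is $r$-large for all $r$.
\end{definition}

They conjectured that $2$-large sets are large. Alweiss and Farhangi \cite[Theorem 1.7]{AF} recently proved that $2$-largeness implies nil-Bohr recurrence, and that the converse holds for piecewise syndetic sets. Combining this with a construction of Alweiss \cite{Alweiss}, they obtained a $2$-large set that is not $3$-large \cite[Corollary 4.5]{AF}.

Their example is a union of two sets, neither of which is $2$-large. A large set admits no such decomposition: taking products of colorings shows that every finite partition of a large set has a large piece. This suggests a way to repair the conjecture.

\begin{definition}
A set $S\subseteq\N$ is \emph{robustly $r$-large} if every finite partition of $S$ has an $r$-large piece.
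\end{definition}

\begin{question}[{\cite[Question 6.3]{AF}}]\label{q:AF}
Is every robustly $2$-large set large?
\end{question}

Our main result says that it is not, and that robustness does not gain even one color.

\begin{theorem}\label{thm:main}
For every $r\ge1$ there is a robustly $r$-large set that is not $(r+1)$-large.
\end{theorem}

This is an analogue of Folkman's theorem \cite{Folkman} that some graph with no $K_{r+1}$ has a $K_r$ inside a piece of every partition of its vertices into a given number of pieces. In particular, the classes of $r$-large sets are all distinct. For that weaker statement, and for some strengthenings of it, Alweiss and Farhangi report machine-generated proofs not yet reviewed by humans \cite[Section 6]{AF}. We have not seen those arguments and claim no priority for the weaker statement. They list Question~\ref{q:AF} among the problems that remained open.

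We can describe the relation between the two notions completely. For nonempty $S$, put
\[
\lambda(S)=\sup\{r: S\text{ is $r$-large}\},\qquad
\lambda^*(S)=\sup\{r: S\text{ is robustly $r$-large}\}.
\]
Then $1\le\lambda^*(S)\le\lambda(S)$, and $\lambda(S)=\infty$ implies $\lambda^*(S)=\infty$. There are no other constraints.

\begin{theorem}\label{thm:pairs}
For all integers $1\le s\le r$ there is $S\subseteq\N$ with $\lambda(S)=r$ and $\lambda^*(S)=s$.
\end{theorem}

Both theorems come from a statement about overlapping transversals.

\begin{definition}
A set $S\subseteq\N$ is \emph{$r$-thin} if for every $m>r$ there are $k_0\in\N$ and $T_1,\dots,T_m\subseteq\N$ such that no integer lies in more than $r$ of the $T_i$, and every $k_0$-term AP with difference in $S$ meets every $T_i$.
\end{definition}

In this language, the polychromatic theorem \cite[Theorem 1.9]{AF} shows that a set which is not nil-Bohr recurrent is $1$-thin. An $r$-thin set is not $(r+1)$-large: take $m=r+1$ and color $x$ by an index $i$ with $x\notin T_i$.

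\begin{theorem}\label{thm:thin}
For all integers $1\le s\le r$ there is a set $S=S_0\cup S_1\cup\dots\cup S_r\subseteq\N$ such that
\begin{enumerate}
\item $S$ is $r$-thin, $S_0$ is $s$-thin, and $S_1,\dots,S_r$ are $1$-thin;
\item $S_1\cup\dots\cup S_r$ is $r$-large;
\item $S_0$ is robustly $s$-large.
\end{enumerate}
\end{theorem}

For this set, (i) and (ii) give $\lambda(S)=r$, and (iii) gives $\lambda^*(S)\ge s$. None of $S_0,\dots,S_r$ is $(s+1)$-large, so $\lambda^*(S)=s$. This proves Theorem~\ref{thm:pairs}, whose case $s=r$ is Theorem~\ref{thm:main}.

Following \cite{AF}, call $S$ \emph{$\delta$-Szemer\'edi-large} if every set of upper density at least $\delta$ contains APs of every length with difference in $S$. In the definition of thinness, some $\N\setminus T_i$ has upper density at least $1-r/m$. Letting $m$ grow gives the following.

\begin{corollary}
For every $r$ there is a robustly $r$-large set that is not $\delta$-Szemer\'edi-large for any $\delta<1$.
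\end{corollary}

So no $\delta(r)<1$ allows one to pass from $r$ colors to density $\delta(r)$ for all lengths of progression. This settles a question raised before Theorem 1.8 of \cite{AF}.

\begin{remark}
Several ingredients are borrowed. The use of topological characteristic factors to eliminate a color is from \cite{AF}. Our recurrent sets are a variant of the example of Alweiss \cite{Alweiss}. We prove their recurrence along the lines of Green's exposition \cite{Green}, by listing nilmanifolds, bounding a codimension, and applying the pigeonhole principle. The induction in Lemma~\ref{lem:haight} adapts the method of Haight \cite{Haight}, as presented by Ruzsa \cite{Ruzsa}, for finding sets with many differences and few sums. Lemma~\ref{lem:grid} treats coordinates in the manner of Shelah \cite{Shelah}, and the overlapping tuples in Section~\ref{ssec:proof} come from shift graphs \cite{EH}.
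\end{remark}

\noindent\textbf{Organization:}
Section~\ref{sec:model} solves a model problem on a finite grid. Section~\ref{sec:proof} transfers the solution to the integers and proves Theorem~\ref{thm:thin}, assuming one proposition. That proposition, the only step that uses dynamics, is proved in Section~\ref{sec:nil}. Section~\ref{sec:subsets} finds our examples inside prescribed large sets, and Section~\ref{sec:questions} records what remains open.

\section{The sumset coloring in the model case}\label{sec:model}

Write $I_n=\{0,\dots,n-1\}$. Let $V$ be a finite set of integers and let $U\subseteq V$ be nonempty. A \emph{$U$-path} in the grid $I_n^V$ is a sequence of points $t^0,\dots,t^{n-1}$ that agree outside $U$ and satisfy $t^j_{\min U}=j$ for all $j$. Thus the first coordinate in $U$ runs through all values, while the other coordinates in $U$ behave arbitrarily. We first show that $r$ colors cannot avoid these paths.

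\begin{lemma}\label{lem:chain}
Let $U_1,\dots,U_r\subseteq V$ have minima $u_1<\dots<u_r$, and suppose that $\{u_k,\dots,u_r\}\subseteq U_k$ for each $k$. Then every $r$-coloring of $I_n^V$ has a monochromatic $U_k$-path for some $k$.
\end{lemma}
\begin{proof}
Suppose not. Set the coordinates outside $\{u_1,\dots,u_r\}$ to $0$, and choose $t_{u_1},\dots,t_{u_r}$ in turn. At step $k$, if every value of $t_{u_k}$ could be completed to a point of color $k$, the completions would form a monochromatic $U_k$-path. So we can choose $t_{u_k}$ with no completion of color $k$. The final point has none of the $r$ colors.
\end{proof}

In the other direction we need a coloring that works however large $V$ is. For a subset $\Psi$ of an abelian group, $k\Psi$ denotes the $k$-fold sumset, with $0\Psi=\{0\}$.

\begin{lemma}\label{lem:haight}
Let $m>r\ge1$. There are a finite abelian group $K$ and subsets $\Psi,B_1,\dots,B_m$ of $K$ such that
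\begin{enumerate}
\item no element of $K$ lies in more than $r$ of the $B_i$;
\item for all $x\in K$, $1\le i\le m$ and $0\le k<r$, some $\psi\in\Psi$ satisfies $x+\psi+k\Psi\subseteq B_i$.
\end{enumerate}
\end{lemma}

To see the relevance, take $m=r+1$ and color $t\in\Psi^V$ by an index $i$ with $\sum_v t_v\notin B_i$. By (ii), no $U$-path with $|U|\le r$ is monochromatic. The proof uses a fact from linear algebra.

\begin{lemma}\label{lem:vector}
Let $|I|=r+1$, and let $(a_{ij})_{i,j\in I}$ be a matrix of nonnegative integers with positive diagonal and row sums at most $r$. There is a nonzero $c\in\Z^I$ with $\sum_ic_i=0$ such that $b_j:=\sum_ic_ia_{ij}$ is nonzero whenever $c_j\ne0$.
\end{lemma}
\begin{proof}
Choose a minimal nonempty $J\subseteq I$ with $\sum_{j\in J}a_{ij}<|J|$ for all $i\in J$. Such a set exists because $I$ qualifies, and $|J|\ge2$ because the diagonal is positive. No column $j\in J$ is constant on the rows in $J$. Otherwise its entries there would all equal $a_{jj}\ge1$, and $J\setminus\{j\}$ would qualify. Hence the forms $c\mapsto\sum_{i\in J}c_ia_{ij}$, for $j\in J$, are all nonzero on $\{c\in\mathbb Q^J:\sum_i c_i=0\}$. Take an integer point of this space outside their kernels, and extend it by zero.
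\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:haight}]
Given a group $K$, call the elements of $\{1,\dots,m\}\times K$ \emph{letters}. We will construct $K$ and a map $\varphi$ from letters to $K$, and take $\Psi$ to be the image of $\varphi$ and
\[
B_i=\{x+\varphi(i,x):x\in K\}+(r-1)\Psi.
\]
Then (ii) holds for $k=r-1$ with $\psi=\varphi(i,x)$. For smaller $k$, first subtract $r-1-k$ elements of $\Psi$ from $x$.

A failure of (i) gives a \emph{collision}. This consists of a set $I$ of $r+1$ indices, elements $z$ and $x_i$ of $K$, and letters $\omega_{ik}$, such that
\begin{equation}\label{eq:collision}
z=x_i+\varphi(i,x_i)+\sum_{k=1}^{r-1}\varphi(\omega_{ik})\qquad(i\in I).
\end{equation}
Call the position $(i,k)$ \emph{free} if $\omega_{ik}$ is none of the letters $(j,x_j)$ with $j\in I$. We show by induction on $h$ that $(K,\varphi)$ can be chosen so that every collision has at least $h$ free positions. There are only $r^2-1$ positions, so the case $h=r^2$ proves the lemma. For $h=0$ take the trivial group.

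Suppose that $(\bar K,\bar\varphi)$ works for $h$. A \emph{type} $\tau$ consists of a set $I$ of $r+1$ indices, a matrix $(a_{ij})$ as in Lemma~\ref{lem:vector}, and elements $\bar x_i\in\bar K$ for $i\in I$. The set $\mathcal T$ of types is finite. For each type fix vectors $c,b$ as in Lemma~\ref{lem:vector}, and choose a prime $p$ exceeding $r+1$ and all the resulting $|b_j|$. Put $K=\bar K\times\mathbb F_p^{\mathcal T}$, and write its elements as $x=(\bar x,(x_\tau)_\tau)$. The $\bar K$-component of $\varphi(j,x)$ is defined to be $\bar\varphi(j,\bar x)$. Its $\tau$-component is
\[
\varphi(j,x)_\tau=
\begin{cases}
b_j^{-1}(1-c_jx_\tau)&\text{if $j\in I$, $c_j\ne0$ and $\bar x=\bar x_j$},\\
0&\text{otherwise},
\end{cases}
\]
where $I,c,b,\bar x_j$ are the data of $\tau$.

Suppose that a collision in $K$ has at most $h$ free positions. Its projection to $\bar K$ is a collision, and so has at least $h$ free positions. A position that is not free remains so under projection. Therefore every free position remains free. Let $a_{ij}$ be the number of times the letter $(j,x_j)$ occurs in the $i$th equation of \eqref{eq:collision}, counting the term $\varphi(i,x_i)$. Let $\tau$ be the type formed by $I$, $(a_{ij})$ and the projections $\bar x_i$ of the $x_i$. Letters in free positions contribute nothing to the $\tau$-component, so
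\[
z_\tau=(x_i)_\tau+\sum_{j\in I}a_{ij}\varphi(j,x_j)_\tau\qquad(i\in I).
\]
Multiplying by $c_i$ and summing gives, in $\mathbb F_p$,
\[
0=\sum_{j\in I}\bigl(c_j(x_j)_\tau+b_j\varphi(j,x_j)_\tau\bigr)=\#\{j:c_j\ne0\}.
\]
The last number lies between $1$ and $r+1<p$, a contradiction. So $(K,\varphi)$ works for $h+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:thin}}\label{sec:proof}

It makes no difference whether we color $\N$ or $\N_0=\N\cup\{0\}$, and we use the latter in this section.

\subsection{Outline of the argument}

We write integers in a mixed radix, and let digits play the role of the coordinates in Section~\ref{sec:model}. Our differences have boundedly many nonzero digits. The lowest lies in a special set, and the others are unrestricted. The special sets are supplied by the following proposition.

\begin{proposition}\label{prop:signal}
There are sets $E_1\supseteq E_2\supseteq\cdots$ of positive integers with the following properties.
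\begin{enumerate}
\item For every $M$ there are $\ell,n_0\in\N$ and a map $F:\Z\to\Z/M\Z$ that takes all $M$ values on every $\ell$-term AP with difference in $E_{n_0}$.
\item For all $n\ge2$ and $q\ge1$ there is $N=N(n,q)$ as follows. For every coloring $c$ of $\{0,\dots,N\}$ with at most $q$ colors, there are $y,d\in\N_0$ and $e\in E_n$ with $y+(n-1)e\le N$, such that for every $(w_0,\dots,w_{n-1})\in I_n^n$ some $z\in\N_0$ satisfies $z+(n-1)d\le N$ and
\[
c(z+jd)=c(y+w_je)\qquad(j\in I_n).
\]
\end{enumerate}
\end{proposition}

By (i), the lowest digit of a difference can be made to sweep out the whole alphabet $\Psi$, so Lemma~\ref{lem:haight} gives thinness. By (ii), an unrestricted digit with difference $d$ can imitate any motion along an AP with difference $e$. Every coloring therefore contains a grid whose paths are imitated by genuine APs, and Lemma~\ref{lem:chain} gives largeness. For a given $U$, a single difference imitates all $U$-paths. A partition of the differences thus colors the sets $U$, and Ramsey's theorem gives robustness.

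\subsection{Digits and differences}\label{ssec:digits}

Partition $\N$ into consecutive intervals $V_2,V_3,\dots$ with $|V_n|=n$. For $v\in V_n$, in increasing order, put
\[
q_v=n^{\,n^n\prod_{u\in V_n,\,u<v}(N_u+1)},\qquad N_v=N(n,q_v),
\]
and choose any integer $P_v\ge nN_v$. Let $Q_1=1$ and $Q_{v+1}=P_vQ_v$. Every $x\in\N_0$ has a unique expansion $x=\sum_vx_vQ_v$ with digits $0\le x_v<P_v$. Since $1\le N_u<P_u$, we have $\sum_{u<v}N_uQ_u<Q_v$, and hence
\begin{equation}\label{eq:small}
\sum_{u\le v}N_uQ_u\le2N_vQ_v\le\frac{2Q_{v+1}}{n}\qquad(v\in V_n).
\end{equation}
For nonempty $U\subseteq V_n$, define the finite set of positive integers
\[
D(U)=\Bigl\{\sum_{v\in U}d_vQ_v:\ 0\le d_v\le N_v,\ d_{\min U}\in E_n\Bigr\}.
\]
For a family $\U$ of such sets $U$, put $D(\U)=\bigcup_{U\in\U}D(U)$.

\subsection{Finding a grid}

\begin{lemma}\label{lem:grid}
Let $n\ge2$, and let $\Phi$ be a coloring of $\N_0$ with at most $n$ colors. There are a map $\gamma:I_n^{V_n}\to\N_0$ and elements $\delta_U\in D(U)$, one for each nonempty $U\subseteq V_n$, with the following property. For every $U$-path $t^0,\dots,t^{n-1}$ there is $a\in\N_0$ with
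\[
\Phi(a+j\delta_U)=\Phi(\gamma(t^j))\qquad(j\in I_n).
\]
\end{lemma}
\begin{proof}
All indices $u,v$ in this proof lie in $V_n$. We choose $y_v,e_v,d_v$ in decreasing order of $v$. Suppose that they have been chosen for the indices above $v$. For $0\le x\le N_v$, let $c_v(x)$ be the function
\[
\bigl((x_u)_{u<v},(t_u)_{u>v}\bigr)\longmapsto
\Phi\Bigl(\sum_{u<v}x_uQ_u+xQ_v+\sum_{u>v}(y_u+t_ue_u)Q_u\Bigr),
\]
where $0\le x_u\le N_u$ and $t_u\in I_n$. The coloring $c_v$ has at most $q_v$ colors, so Proposition~\ref{prop:signal}(ii) supplies $y_v,e_v,d_v$. Note that $e_v,d_v\le N_v$. Writing $u_0=\min U$ and $U'=U\setminus\{u_0\}$, set
\[
\gamma(t)=\sum_v(y_v+t_ve_v)Q_v,\qquad
\delta_U=e_{u_0}Q_{u_0}+\sum_{v\in U'}d_vQ_v\in D(U).
\]

Given a $U$-path, choose for each $v\in U'$ an AP $(z_v+jd_v)_{j\in I_n}$ in $[0,N_v]$ with $c_v(z_v+jd_v)=c_v(y_v+t^j_ve_v)$ for all $j$. Fix $j$ and start from $\gamma(t^j)$. For $v\in U'$ in \emph{increasing} order, replace the digit $y_v+t_v^je_v$ by $z_v+jd_v$. When digit $v$ is replaced, each lower digit $u$ lies in $[0,N_u]$, and each higher digit still has the form $y_u+t_ue_u$. By the definition of $c_v$, the $\Phi$-color does not change. The number obtained at the end is $a+j\delta_U$, where
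\[
a=y_{u_0}Q_{u_0}+\sum_{v\in U'}z_vQ_v+\sum_{v\notin U}(y_v+t_v^0e_v)Q_v.\qedhere
\]
\end{proof}

\subsection{Constructing the transversals}

\begin{lemma}\label{lem:thin}
Let $\U$ be a family of nonempty sets of bounded size, each contained in some $V_n$. Suppose that $W\subseteq\N$ satisfies $\min U\in W$ and $|U\cap W|\le r$ for every $U\in\U$. Then $D(\U)$ is $r$-thin.
\end{lemma}
\begin{proof}
Fix $m>r$, take $K,\Psi,B_1,\dots,B_m$ from Lemma~\ref{lem:haight}, and let $M=|\Psi|$. By Proposition~\ref{prop:signal}(i), there is $F:\Z\to\Psi$ taking all values on every $\ell$-term AP with difference in $E_{n_0}$. Let $b$ bound the sizes of the members of $\U$, and put
\[
k_1=(b+1)\ell,\qquad n_1=\max\{n_0,2k_1,2M+1\},\qquad v_1=\min V_{n_1},\qquad Q=Q_{v_1}.
\]
By \eqref{eq:small} with $v=v_1-1$,
\begin{equation}\label{eq:low}
1\le\sum_{u<v_1}N_uQ_u\le Q/M.
\end{equation}
Split $\{0,\dots,Q-1\}$ into $M$ intervals, each with at least $\lfloor Q/M\rfloor$ elements. Let $F_0$ take a different constant value in $\Psi$ on each. Define
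\[
\Sigma(x)=F_0(x\bmod Q)+\sum_{v\in W,\ v\ge v_1}\bigl(F(x_v)-F(0)\bigr)\in K.
\]
The sum has finitely many nonzero terms. Put $T_i=\Sigma^{-1}(B_i)$. No integer lies in more than $r$ of the $T_i$. We claim that every AP with $\max\{2Q+1,k_1\}$ terms and difference $d\in D(U)$, where $U\in\U$, meets every $T_i$. Let $U\subseteq V_n$.

Suppose first that $n<n_1$. Then $d\le\lfloor Q/M\rfloor$ by \eqref{eq:low}. The AP crosses a whole interval $[hQ,(h+1)Q)$, and so visits each of the corresponding $M$ subintervals. The digits from $v_1$ on are constant there. Thus $\Sigma$ takes every value in a translate of $\Psi$, and this translate meets each $B_i$ by Lemma~\ref{lem:haight}(ii) with $k=0$.

Now suppose that $n\ge n_1$, and consider the first $k_1$ terms. Adding $d$ to $x$ produces a carry out of digit $v$ exactly when
\[
(x\bmod Q_{v+1})+(d\bmod Q_{v+1})\ge Q_{v+1}.
\]
For $v\in U$, \eqref{eq:small} gives $d\bmod Q_{v+1}\le Q_{v+1}/k_1$, so this happens in at most one of the $k_1-1$ additions. If an addition has any carry, its lowest carry is out of a digit in $U$. Hence at most $b$ of the additions have carries, and there are $\ell$ consecutive terms $a+jd$, $j\in I_\ell$, between which no carry occurs.

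On these terms, digit $v$ equals $a_v+jd_v$. Only digits in $U$ change. So for some $x\in K$ independent of $j$,
\[
\Sigma(a+jd)=x+\sum_{v\in U\cap W}F(a_v+jd_v)\in x+F(a_u+jd_u)+k\Psi,
\]
where $u=\min U$ and $k=|U\cap W|-1<r$. Given $i$, choose $\psi\in\Psi$ with $x+\psi+k\Psi\subseteq B_i$. Since $d_u\in E_n\subseteq E_{n_0}$, some $j\in I_\ell$ has $F(a_u+jd_u)=\psi$. Then $a+jd\in T_i$.
\end{proof}

\subsection{The proof}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $\U_0$ consist of all $s$-element subsets of the intervals $V_n$. For $1\le k\le r$, let $\U_k$ contain, for each $n\ge\max\{r,2\}$, the set of the $k$ largest elements of $V_n$. Put $S_k=D(\U_k)$ for $0\le k\le r$.

Lemma~\ref{lem:thin} with $W=\N$ shows that $S$ is $r$-thin and that $S_0$ is $s$-thin. For $k\ge1$, the choice $W=\{\min U:U\in\U_k\}$ shows that $S_k$ is $1$-thin. This proves (i).

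For (ii), let $\Phi$ be an $r$-coloring and let $n\ge\max\{r,2\}$. Take $\gamma$ from Lemma~\ref{lem:grid}, and let $U_k$ consist of the $r+1-k$ largest elements of $V_n$. By Lemma~\ref{lem:chain}, the coloring $\Phi\circ\gamma$ has a monochromatic $U_k$-path for some $k$. So $\Phi$ has a monochromatic $n$-term AP with difference $\delta_{U_k}\in S_{r+1-k}$.

For (iii), suppose that $S_0$ is partitioned into sets $R_1,\dots,R_p$, none of them $s$-large. Then there are $L\in\N$ and $s$-colorings $\Phi_1,\dots,\Phi_p$ such that $\Phi_i$ has no monochromatic $L$-term AP with difference in $R_i$. By Ramsey's theorem, we can choose $n\ge\max\{2,L,s^p\}$ so that every $p$-coloring of the $s$-element subsets of $V_n$ has a homogeneous set of size $2s-1$.

Apply Lemma~\ref{lem:grid} to $\Phi=(\Phi_1,\dots,\Phi_p)$, and color each $s$-element set $U\subseteq V_n$ by the index $i$ with $\delta_U\in R_i$. Let $v_1<\dots<v_{2s-1}$ be homogeneous, of color $i$. The sets
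\[
U_k=\{v_k,v_{k+1},\dots,v_{k+s-1}\}\qquad(1\le k\le s)
\]
satisfy the hypothesis of Lemma~\ref{lem:chain} with $s$ in place of $r$. Hence $\Phi_i\circ\gamma$ has a monochromatic $U_k$-path for some $k$. It yields a $\Phi_i$-monochromatic $n$-term AP with difference $\delta_{U_k}\in R_i$, a contradiction.
\end{proof}

\section{Nilmanifolds and the sets \texorpdfstring{$E_n$}{En}}\label{sec:nil}

It remains to prove Proposition~\ref{prop:signal}. Write $\T=\R/\Z$, and let $\tn{\cdot}$ denote distance to the nearest integer.

\subsection{Nilsystems and characteristic factors}

A \emph{system} is a homeomorphism of a compact metric space. A \emph{nilsystem} is a left translation $T_g$ on $G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. We use the following standard facts; see \cite[Chapters 10 and 11]{HK} and \cite{Leibman}.
\begin{enumerate}[label=\textup{(N\arabic*)}]
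\item Every orbit closure in a nilsystem of dimension $k$ is a minimal nilsystem of dimension at most $k$.
\item The maximal equicontinuous factor of a minimal nilsystem of dimension $k$ is a rotation of a compact abelian Lie group of dimension at most $k$. In particular, a torus rotation that is a factor has dimension at most $k$.
\item Every minimal nilsystem is isomorphic to a subsystem of a nilsystem in which $G$ is connected and simply connected. Up to isomorphism there are only countably many such pairs $(G,\Gamma)$, by Mal'cev's theory \cite{Malcev}.
\end{enumerate}

Every minimal system $(X,T)$ has a \emph{maximal $\infty$-step pro-nilfactor} $\pi:X\to X_\infty$, and $X_\infty$ is an inverse limit of minimal nilsystems. The next result comes from the work of Glasner, Huang, Shao, Weiss, and Ye \cite{GHSWY}. It is the case of the polynomials $n,2n,\dots,pn$ in Qiu's theorem \cite[Theorem B]{Qiu}, in the formulation of \cite[Theorem 1.1]{GKLMRR}.

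\begin{theorem}\label{thm:char}
Let $(X,T)$ be minimal, and let $O_1,\dots,O_p\subseteq X$ be open sets whose images under $\pi:X\to X_\infty$ have a common interior point. Then there are $x\in X$ and $d\in\Z$ with $T^{jd}x\in O_j$ for $1\le j\le p$.
\end{theorem}

\subsection{Recurrence in nilsystems}

\begin{lemma}\label{lem:subspace}
Let $(X,T)$ be a nilsystem of dimension $k$, let $x\in X$, and let $\alpha\in\R^h$ be such that $1,\alpha_1,\dots,\alpha_h$ are rationally independent. There is a subspace $\mathfrak h\subseteq\R^h$ of codimension at most $k$ such that, for all $\xi\in\mathfrak h$, the point $(x,\xi)$ lies in the closure of $\{(T^ex,e\alpha):e\in\N\}$ in $X\times\T^h$.
\end{lemma}
\begin{proof}
Call this closure $Y$, and let $X'$ be its projection to $X$. By (N1), both are minimal nilsystems, $(x,0)\in Y$, and $\dim X'\le k$. Let $H$ be the closed subgroup of those $\xi\in\T^h$ for which translation of the second coordinate by $\xi$ preserves $Y$. If $(x',a)$ and $(x',b)$ lie in $Y$, then the translate of $Y$ by $b-a$ is a minimal set meeting $Y$, so $b-a\in H$. Thus $Y$ defines a map $X'\to\T^h/H$. It has closed graph and so is continuous, and it intertwines $T$ with the minimal rotation by $\alpha$. By (N2), $\dim(\T^h/H)\le k$. Take $\mathfrak h$ to be the Lie algebra of $H$.
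\end{proof}

Fix an irrational $\theta\in(0,1)$. For distinct $u,v\in\N$, let $\theta^{uv}$ be the sequence with $\theta$ in place $u$, with $-\theta$ in place $v$, and with zeros elsewhere. Given real numbers $\alpha_1,\alpha_2,\dots$, define
\begin{equation}\label{eq:En}
E_n=\Bigl\{e\in\N:\ \sum_{i=1}^\infty\tn{e\alpha_i-\theta^{uv}_i}<\frac2n\ \text{ for some }u\ne v\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:recurrence}
One can choose $\alpha_i\to0$ so that the following holds. Let $(G/\Gamma,T_g)$ be a nilsystem with $G$ connected and simply connected, let $O$ be a neighborhood of a point $x$, and let $n\in\N$. Then $T_g^ex\in O$ for some $e\in E_n$.
\end{lemma}
\begin{proof}
For each of the countably many pairs $(G,\Gamma)$ in (N3), fix a metric on $G/\Gamma$ and a countable cover of $G$ by compact sets $C$. Let $(G_t,\Gamma_t,C_t)_{t\ge1}$ list each resulting triple infinitely often. Put $h_0=0$ and $J_0=1$.

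At step $t$, choose an integer $h=h_t>\max\{h_{t-1},(2t+1)^{\dim G_t}\}$. Choose $\alpha_i$ for $h_{t-1}<i\le h$ so that $1,\alpha_1,\dots,\alpha_h$ are rationally independent and
\begin{equation}\label{eq:alpha}
0<\alpha_i\le\frac{2^{-i}}{tJ_{t-1}}.
\end{equation}
Let $g\in C_t$ and $x\in G_t/\Gamma_t$, and take $\mathfrak h$ from Lemma~\ref{lem:subspace}. Give $\R^h/\mathfrak h$ the quotient of the $\ell^1$ norm. By comparing volumes, its unit ball contains at most $(2t+1)^{\dim G_t}$ points at mutual distances at least $1/t$. So two of the $h$ standard basis vectors, multiplied by $\theta$, have images at distance less than $1/t$. That is, some $\xi\in\mathfrak h$ has $\ell^1$ distance less than $1/t$ from some $\theta^{uv}$ with $u,v\le h$. Lemma~\ref{lem:subspace} now gives $e\in\N$ with
\begin{equation}\label{eq:return}
\operatorname{dist}(T_g^ex,x)<\frac1t,\qquad \sum_{i\le h}\tn{e\alpha_i-\theta^{uv}_i}<\frac1t.
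\end{equation}
For fixed $e$, this is an open condition on $(g,x)$. By compactness there is $J_t\ge J_{t-1}$ such that we can always take $e\le J_t$. This completes step $t$.

For $e\le J_t$, the later instances of \eqref{eq:alpha} give $\sum_{i>h_t}e\alpha_i\le1/t$. So the integers $e\le J_t$ satisfying \eqref{eq:return} lie in $E_t$. Given the nilsystem in the statement, use a sufficiently large $t\ge n$ with $(G_t,\Gamma_t)=(G,\Gamma)$ and $g\in C_t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:signal}}

Take the $\alpha_i$ from Lemma~\ref{lem:recurrence}, and define $E_n$ by \eqref{eq:En}.

\begin{proof}[Proof of (i)]
The function $\phi(y)=\max\{0,1-8\tn{y-1/2}\}$ on $\T$ is $8$-Lipschitz, has maximum $1$, and is supported on an arc of length $1/4$ centered at $1/2$. For $x\in\Z$ put
\[
f(x)=\sum_{i=1}^\infty\phi(x\alpha_i),\qquad F(x)=\lfloor Mf(x)\rfloor\bmod M.
\]
The sum is finite because $\alpha_i\to0$. Choose $\ell$ so that every point of $\T$ is within $1/(100M)$ of some $j\theta$ with $j\in I_\ell$, and let $n_0=100M\ell$.

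Let $x\in\Z$ and $e\in E_{n_0}$, with $u,v$ as in \eqref{eq:En}. Define
\[
\beta(y)=\sum_{i\ne u,v}\phi(x\alpha_i)+\phi(x\alpha_u+y)+\phi(x\alpha_v-y)\qquad(y\in\T).
\]
For $j\in I_\ell$ we have $|f(x+je)-\beta(j\theta)|\le16j/n_0\le16/(100M)$. The last two terms of $\beta$ vanish together somewhere, since their supports do not cover $\T$, and their sum is at least $1$ somewhere. So the range of $\beta$ contains a closed interval of length $1$.

Given a residue $a$ modulo $M$, we can therefore pick $y$ with $M\beta(y)\equiv a+1/2\pmod M$. Pick $j\in I_\ell$ with $\tn{j\theta-y}\le1/(100M)$. As $\beta$ is $16$-Lipschitz, $|Mf(x+je)-M\beta(y)|\le32/100$. Hence $F(x+je)=a$.
\end{proof}

\begin{proof}[Proof of (ii)]
We first find $y,e,d$ and the integers $z$ for a $q$-coloring $c$ of all of $\Z$, ignoring the bounds. Let $(X,T)$ be a minimal subsystem of the orbit closure of $c$ under the shift. For each color $a$, let $O_a=\{x\in X:x(0)=a\}$. The sets $\pi(O_a)\subseteq X_\infty$ are closed, so their boundaries are nowhere dense. Hence there is a nonempty open $O\subseteq X_\infty$ which, for each $a$, is either contained in $\pi(O_a)$ or disjoint from it. Let $C$ be the set of colors $a$ with $O\subseteq\pi(O_a)$.

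There are a factor map $\rho$ from $X_\infty$ onto a minimal nilsystem $Z$, and a nonempty open $O'\subseteq Z$, with $\rho^{-1}(O')\subseteq O$. Choose $x\in X$ with $\zeta=\rho(\pi(x))\in O'$. Embed $Z$ in $(G/\Gamma,T_g)$ as in (N3). Apply Lemma~\ref{lem:recurrence} to the translation by $(g^j)_{j\in I_n}$ on $(G/\Gamma)^n$, at the point $(\zeta,\dots,\zeta)$. We obtain $e\in E_n$ with $T_g^{je}\zeta\in O'$ for all $j\in I_n$. Thus $\pi(T^{je}x)\in O$, and so
\[
x(je)\in C\qquad(j\in I_n).
\]

Let $b_1\cdots b_p$ be a concatenation of all the words in $C^n$. Theorem~\ref{thm:char}, applied to $O_{b_1},\dots,O_{b_p}$, gives $x'\in X$ and $d'\in\Z$ with $x'(jd')=b_j$ for all $j$. The reversal of $b_1\cdots b_p$ also contains every word in $C^n$. So, with $d=|d'|$, every word in $C^n$ occurs in $x'$ along an AP with difference $d$. This applies to each word $(x(w_je))_{j\in I_n}$. Every finite piece of $x$ or $x'$ occurs in $c$, which gives the required configuration.

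Finally, suppose that no $N$ works. Take a counterexample on $\{0,\dots,N\}$ for each $N$, translate it so that $0$ is in the middle of its domain, and pass to a pointwise limit $c$ on $\Z$. The configuration just found in $c$ is finite. A translate of it therefore lies in one of the counterexamples, a contradiction.
\end{proof}

\section{Application to subsets of large sets}\label{sec:subsets}

Alweiss and Farhangi conjecture that, for each $r\ge2$, every large set has an $r$-large subset that is not $(r+1)$-large \cite[Conjecture 6.1]{AF}. Robustness gives a class of cases. A set $A\subseteq\N$ is \emph{multiplicatively piecewise syndetic} if, for some $b$, the set
\[
A^*=\{x\in\N:kx\in A\text{ for some }1\le k\le b\}
\]
contains a dilate of every finite subset of $\N$. Examples include every Bohr neighborhood of $0$, and at least one piece of every finite partition of $\N$.

\begin{corollary}\label{cor:subsets}
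For every $r\ge1$, every multiplicatively piecewise syndetic set $A$ has a robustly $r$-large subset that is not $(r+1)$-large.
\end{corollary}
\begin{proof}
Take $s=r$ in Section~\ref{ssec:proof}, and let $S^{(n)}$ be the finite part of $S_0$ coming from subsets of $V_n$. The $P_v$ were subject only to lower bounds. Multiplying $P_{\max V_{n-1}}$ by a positive integer dilates $S^{(n)}$ by that integer and leaves the earlier parts unchanged. Doing this for $n=3,4,\dots$ in turn, we may arrange that $S'=\bigcup_{n\ge3}S^{(n)}$ lies in $A^*$. The proof of Theorem~\ref{thm:thin} shows that $S'$ is robustly $r$-large and not $(r+1)$-large.

For some $k\le b$, the set $R=\{x\in S':kx\in A\}$ is robustly $r$-large. Otherwise we could partition each of these $b$ sets, and hence $S'$, into finitely many pieces that are not $r$-large. Dilation by $k$ does not affect $q$-largeness for any $q$, as one sees by passing from a coloring $c$ to $c(kx)$ or to $c(\lceil x/k\rceil)$. So $\{kx:x\in R\}\subseteq A$ is the required set.
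\end{proof}

\section{Further questions}\label{sec:questions}

We have not proved \cite[Conjecture 6.1]{AF} for arbitrary large sets. Nor do our examples settle \cite[Conjecture 6.2]{AF}, which predicts that every $\delta\in(0,1)$ is the exact threshold of Szemer\'edi-largeness for some set. All the non-large sets constructed here are thin, and we know of no others.

\begin{question}
If $S$ is not $(r+1)$-large, must $S$ be $r$-thin?
\end{question}

A positive answer would show that a set which is $\delta$-Szemer\'edi-large for one $\delta<1$ is large.

The example of \cite{Alweiss} has a finite coloring that blocks three-term progressions, whereas the lengths blocked by our colorings grow quickly with $r$.

\begin{question}
Is there, for every $r$, a robustly $r$-large set $S$ and a finite coloring of $\N$ with no monochromatic three-term AP with difference in $S$?
\end{question}

\begin{thebibliography}{99}

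\bibitem{Alweiss} R.~Alweiss, \emph{New obstacles to multiple recurrence}, arXiv:2511.21680.

\bibitem{AF} R.~Alweiss and S.~Farhangi, \emph{$2$-large sets and nil-Bohr recurrence: a disproof of the $2$-large is large conjecture}, arXiv:2610.16605.

\bibitem{BGL} T.~C. Brown, R.~L. Graham, and B.~M. Landman, \emph{On the set of common differences in van der Waerden's theorem on arithmetic progressions}, Canad. Math. Bull. \textbf{42} (1999), 25--36.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of infinite graphs}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{Folkman} J.~Folkman, \emph{Graphs with monochromatic complete subgraphs in every edge coloring}, SIAM J. Appl. Math. \textbf{18} (1970), 19--24.

\bibitem{GHSWY} E.~Glasner, W.~Huang, S.~Shao, B.~Weiss, and X.~Ye, \emph{Topological characteristic factors and nilsystems}, J. Eur. Math. Soc. \textbf{27} (2025), 279--331.

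\bibitem{GKLMRR} D.~Glasscock, A.~Koutsogiannis, A.~N. Le, J.~Moreira, F.~K. Richter, and D.~Robertson, \emph{A structure theorem for polynomial return-time sets in minimal systems}, arXiv:2511.02080.

\bibitem{Green} B.~Green, \emph{On Alweiss's example for multiple recurrence}, arXiv:2607.24594.

\bibitem{Haight} J.~A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika \textbf{20} (1973), 109--118.

\bibitem{HK} B.~Host and B.~Kra, \emph{Nilpotent structures in ergodic theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{Leibman} A.~Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 201--213.

\bibitem{Malcev} A.~I. Mal'cev, \emph{On a class of homogeneous spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13} (1949), 9--32.

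\bibitem{Qiu} J.~Qiu, \emph{Polynomial orbits in totally minimal systems}, Adv. Math. \textbf{432} (2023), 109260.

\bibitem{Ruzsa} I.~Z. Ruzsa, \emph{More differences than multiple sums}, arXiv:1601.04146.

\bibitem{Shelah} S.~Shelah, \emph{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. \textbf{1} (1988), 683--697.

\bibitem{vdW} B.~L. van der Waerden, \emph{Beweis einer Baudetschen Vermutung}, Nieuw Arch. Wisk. \textbf{15} (1927), 212--216.

\end{thebibliography}
\end{document}
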